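\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\TCh}{TCh}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[A short proof of genus stabilization]
{A short proof of genus stabilization for the homology of moduli spaces
of orbit-framed curves with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese, L\"onne and Perroni proved that the homology of the moduli space of
curves with an action of a finite group $G$ and one tangentially framed orbit
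stabilizes as the genus of the quotient grows. The case with no further branch
points had been treated by Putman.

We give a short proof, with integer coefficients, for any number of branch
points, and in a range containing both of the known ones. It rests on two
properties of the relative homology of the stabilization map: in large genus
every class is obtained by attaching a handle, and attaching $|G|+1$ handles
kills every class.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simple proof of the analogue of Harer's
stability theorem for curves with a finite group of symmetries $G$.

Let $\Ga^n_{g,1}$ be the mapping class group of a surface of genus $g$ with one
boundary circle and $n$ marked points, each of which is kept fixed. Harer
\cite{harer85} showed that $H_q(\Ga^n_{g,1},\ZZ)$ does not depend on $g$ once
$g$ is large with respect to $q$.

Consider now a curve $C$ with a faithful action of $G$, and let $g$ be the genus
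of the \emph{quotient} $C':=C/G$. A tangential framing of the orbit over
$z\in C'$ is given by a nonzero tangent vector at $z$. We denote by
$\mathfrak M^n_g(G)^*$ the moduli space of such curves, with one framed orbit
and with $n$ branch points other than $z$. The covering $C\to C'$ is described
by its monodromy, that is, by a Hurwitz vector
\[
w=(a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_n)\in G^{2g+n},
\]
and $\Ga^n_{g,1}$ acts on the set of these vectors. By Teichm\"uller theory, the
homology of the moduli space is governed by the groups
\[
M(q)_g:=H_q\big(\Ga^n_{g,1},\ZZ\langle G^{2g+n}\rangle\big).
\]
{\bf Genus stabilization} adds to $C'$ a handle with trivial monodromy. It sends
$w$ to $(1,1,w)$, and induces an operator
\[
U\colon M(q)_g\to M(q)_{g+1}.
\]

For $q=0$ one is counting connected components. Their stabilization, together
with their stable classification, is due to Dunfield and Thurston \cite{DT} for
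free actions, and to Catanese, L\"onne and Perroni \cite{CLP16} in general. In
higher degrees one has the main theorem of \cite{CLP25} (Theorem 1.3 there),
which we state with an explicit range.

\begin{theo}\label{main}
Fix a finite group $G$ and integers $n,q\geq 0$. Then
$H_q(\mathfrak M^n_g(G)^*,\QQ)$ is independent of $g$ for
$g\geq(|G|+2)q+2|G|+2$.
\end{theo}

It follows from a more precise statement, which involves the following condition
on an integer $d\geq1$:
\begin{equation}\label{star}\tag{$*$}
\text{every $\Ga^0_{d,1}$-orbit in $G^{2d}$ contains a vector with $a_1=b_1=1$.}
\end{equation}

\begin{theo}\label{technical}
Condition \eqref{star} holds for $d=|G|$. If it holds for $d$, then for all
$n,q\geq0$ the homomorphism $U\colon M(q)_g\to M(q)_{g+1}$ is surjective for
$g\geq(d+2)q+d$, and is an isomorphism for
\[
g\geq(d+2)q+2d+2 .
\]
\end{theo}

This contains the integral results \cite[Theorems 4.1 and 5.3]{CLP25}, including
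their ranges: see Remark \ref{ranges}.

Let us recall the two earlier proofs. Both build on the work of Hatcher and
Vogtmann \cite{h-v} on the complex of tethered chains. Putman
\cite[Theorem C]{putman} treated the case $n=0$, and obtained the isomorphism
range above with $d=|G|$. He proves new connectivity theorems, for complexes of
subsurfaces of higher genus and then for the complex of tethered tori with
trivial monodromy, as well as a transitivity theorem, and applies Quillen's
spectral sequence argument. The proof in \cite{CLP25} adapts the method of
Ellenberg, Venkatesh and Westerland \cite{e-v-w}. It identifies the first page
of a spectral sequence with a Koszul type complex over the ring of connected
components, and bounds the degrees of Tor groups over this ring, taking the case
$q=0$ as known.

We work instead with the relative homology $N(q)$ of the stabilization map. We
add the trivial handle on the \emph{right}, so that handles with arbitrary
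monodromy can still be attached on the \emph{left}. The proof has two steps.
\begin{enumerate}
\item The long exact sequence shows that $U^2=0$ on $N(q)$. By \eqref{star},
attaching any $d+1$ handles is then zero on $N(q)$.
\item If the $N(j)$ with $j<q$ vanish in large genus, then in large genus $N(q)$
is spanned by classes obtained by attaching a handle.
\end{enumerate}
Hence $N(q)$ vanishes in large genus, by induction on $q$.

Apart from textbook facts, the only input is the theorem of Hatcher and Vogtmann
(Theorem \ref{HV}), in which $G$ plays no role. We need no further connectivity
result, no spectral sequence, no homological algebra over the ring of
components, and no prior knowledge of the case $q=0$. Branch points require no
separate treatment.

The ingredients have precedents. The strategy of showing that a composite of
maps between relative groups is both surjective and zero is the one used by
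Randal-Williams \cite{rw16} for ``$k$-trivial'' tangential structures. For
Hurwitz spaces, cones of stabilization maps are used in \cite{rw20}, \cite{l-l}
and \cite{ma}; the last paper also combines stabilization on the left and on the
right. Lemma \ref{pigeonhole} and its proof come from
\cite[Proposition 6.16]{DT}. Our contribution is to observe that, for genus
stabilization, these ideas reduce the theorem to the two steps above.

Section two collects the facts about surfaces, section three proves the two
steps, and section four deduces the theorems.

\subsection{Notation}
The group $G$ and the integer $n\geq0$ are fixed throughout. Our $g$ is called
$g'$ in \cite{CLP25}; by Hurwitz' formula, it is large if and only if the genus
of $C$ is large. We write $\ZZ\langle X\rangle$ for the free abelian group on a
set $X$, and we set $e:=(1,1)\in G^2$. Groups act on the left.

\section{Handles and tethered chains}

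\subsection{Attaching handles}\label{handles}
A \emph{block} is an oriented surface $S$ obtained from a rectangle
$[0,\ell]\times[0,1]$ by attaching finitely many handles and choosing finitely
many numbered marked points, all in the interior. We write $SS'$ for the block
obtained by glueing the right side of $S$ to the left side of $S'$. Let $T$ be a
square with one handle, let $D$ be a square with $n$ marked points, and set
\[
S_g:=T^gD .
\]

Let $\Ga(S)$ be the group of isotopy classes of homeomorphisms of $S$ fixing the
boundary and the marked points pointwise. Let $\pi(S)$ be the fundamental group
of the complement of the marked points, based at the bottom side. Then $\Ga(S)$
acts on $V(S):=\Hom(\pi(S),G)$. By van Kampen's theorem
\[
V(SS')=V(S)\times V(S'),
\]
equivariantly for the glueing homomorphism $\Ga(S)\times\Ga(S')\to\Ga(SS')$. In
particular $V(T^k)=G^{2k}$ and $V(S_g)=G^{2g+n}$, while $\Ga(S_g)=\Ga^n_{g,1}$.

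An \emph{isomorphism} of blocks is an orientation preserving homeomorphism which
respects the numbered marked points and maps each side affinely to the
corresponding side. A block $S$ of genus $g$ with $n$ marked points is
isomorphic to $S_g$. Two isomorphisms differ by an element of $\Ga(S_g)$, which
acts trivially on $M(q)_g$ by \cite[III.8.1]{brown}. Hence there is a canonical
identification
\begin{equation}\label{canonical}
H_q\big(\Ga(S),\ZZ\langle V(S)\rangle\big)=M(q)_g .
\end{equation}

We use two operations. In both, mapping classes are extended by the identity.
\begin{itemize}
\item \emph{Left multiplication} by $v\in G^{2k}$ is the map
$V(S)\to V(T^kS)$, $w\mapsto(v,w)$.
\item \emph{Right stabilization} is the map
$\iota\colon V(S)\to V(ST)$, $w\mapsto(w,e)$.
\end{itemize}
They commute strictly, both on groups and on Hurwitz vectors. Left
multiplication is compatible with \eqref{canonical}, because an isomorphism
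$S\to S_g$ extends by the identity of $T^k$. By definition, $U$ is induced by
left multiplication by $e$.

\subsection{Handles with trivial monodromy}

\begin{lemma}\label{central}
Under the identification \eqref{canonical}, right stabilization also induces
$U\colon M(q)_g\to M(q)_{g+1}$.
\end{lemma}

\begin{proof}
Let $S=S_g$. Both $TS$ and $ST$ can be viewed as $S$ with one more small handle,
attached in a collar of $\partial S$: next to the left side in the first case,
next to the right side in the second. Sliding this handle inside the collar,
along the top side, gives an isomorphism $f\colon TS\to ST$.

The elements of $\Ga(S)$ and of $\pi(S)$ have representatives supported away
from the track of the handle. Hence $f$ carries the homomorphism
$\Ga(S)\to\Ga(TS)$ to $\Ga(S)\to\Ga(ST)$, and it is the identity on the free
factor $\pi(S)$. It sends the factor $\pi(T)$ to a conjugate of the factor
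$\pi(T)$, so it transforms $(e,w)$ into $(w,e)$. Thus right stabilization is
left multiplication by $e$ followed by $f$.
\end{proof}

\begin{lemma}[Dunfield--Thurston]\label{pigeonhole}
Condition \eqref{star} holds for $d=|G|$.
\end{lemma}

\begin{proof}
In the $i$-th factor of $T^d$, let $x_i$ be a meridian of the handle. In the
same factor, let $\lambda_i$ be a simple arc which crosses $x_i$ once and runs
from a point of the bottom side to a point further to the right.

Let $\mu\in V(T^d)$. Call a closed curve \emph{null} if its conjugacy class lies
in $\ker\mu$. Choose a system of $m\geq0$ disjoint null simple closed curves
with connected complement, with $m$ maximal. By the classification of surfaces,
after moving $\mu$ in its orbit we may assume that the system is
$x_1,\dots,x_m$.

Two of the $d+1$ elements $\mu(\lambda_1\cdots\lambda_k)\in G$, $0\leq k\leq d$,
coincide. Hence $\mu(\lambda_i\cdots\lambda_j)=1$ for some
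$1\leq i\leq j\leq d$. Join the consecutive arcs $\lambda_i,\dots,\lambda_j$ by
segments just above the bottom side, and return to the start below these
segments. This gives a null simple closed curve $y$, which lies in the factors
$i,\dots,j$ and crosses $x_i$ once.

If $i>m$, then $y$ is a nonseparating curve in the union of the last $d-m$
factors, and can be added to the system, against maximality. So $i\leq m$, and a
regular neighbourhood of $x_i\cup y$ is a one-holed torus on which $\mu$ is
trivial. By the classification of surfaces, some mapping class carries this
torus to the first factor of $T^d$ (with a collar removed). It carries $\mu$ to
a vector of the form $(e,w)$.
\end{proof}

\subsection{The complex of tethered chains}
A \emph{chain} in a block $S$ is an ordered pair of simple closed curves
crossing once, the second of which is oriented. A \emph{tether} is an arc from
the positive side of the second curve to the interior of the bottom side of $S$,
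otherwise disjoint from the chain and from $\partial S$. Chains and tethers
avoid the marked points.

The vertices of the simplicial complex $\TCh(S)$ are the isotopy classes of
tethered chains, and its simplices are the sets of classes which have disjoint
representatives. The vertices of a simplex are ordered by the feet of the
tethers, and $\Ga(S)$ preserves this order. Fix a tethered chain in $T$. Its
copies span a $p$-simplex $\sigma_p$ in every block of the form $T^{p+1}S'$.

\begin{theo}[Hatcher--Vogtmann]\label{HV}
Let $S$ be a block of genus $g$.
\begin{enumerate}
\item The complex $\TCh(S)$ is $\frac12(g-3)$-connected.
\item If $S=T^{p+1}S'$, then $\Ga(S)$ is transitive on the $p$-simplices, and
$\Ga(S')$ maps isomorphically onto the stabilizer of $\sigma_p$.
\end{enumerate}
\end{theo}

Part (1) is \cite[Proposition 5.5]{h-v}. It is stated there for compact surfaces
with any number of boundary circles, and removing small discs around the marked
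points does not change the complex. Part (2), also noted in \cite{h-v}, is the
usual change of coordinates principle: cutting $S$ along any system of $p+1$
tethered chains leaves a connected surface of genus $g-p-1$, with one boundary
circle and with all the marked points.

\section{The relative homology modules}

\subsection{Relative homology}
Let $\Ga\to\Ga^+$ be a homomorphism of groups. A \emph{pair} $\bA=(A\to A^+)$ is
an equivariant map from a $\Ga$-module to a $\Ga^+$-module. It induces a map
$B_\bullet(\Ga,A)\to B_\bullet(\Ga^+,A^+)$ of the standard complexes
$B_q(\Ga,A):=(\ZZ\langle\Ga^{q+1}\rangle\otimes A)_\Ga$. We denote by $H_q(\bA)$
the homology of the mapping cone, which is zero for $q<0$. We use three standard
properties.
\begin{itemize}
\item[(a)] There is a natural long exact sequence
\[
\cdots\to H_q(\Ga,A)\to H_q(\Ga^+,A^+)\to H_q(\bA)\to H_{q-1}(\Ga,A)\to\cdots .
\]
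\item[(b)] A short exact sequence of pairs gives a long exact sequence in
homology.
\item[(c)] Let $\ga\in\Ga$ act by conjugation on the two groups and by
multiplication on the two modules. Then it induces the identity of $H_q(\bA)$.
\end{itemize}
For (c), observe that the usual homotopy
\[
(\delta_0,\dots,\delta_q)\otimes a\mapsto
\sum_{i=0}^q(-1)^i
(\delta_0,\dots,\delta_i,\delta_i\ga^{-1},\dots,\delta_q\ga^{-1})\otimes a
\]
commutes with the map of standard complexes, and so passes to the cone.

\begin{defin}
For $g\geq0$ we set
\[
N(q)_g:=H_q\big(\ZZ\langle V(S_g)\rangle\xrightarrow{\ \iota\ }
\ZZ\langle V(S_gT)\rangle\big),
\]
with respect to the homomorphism $\Ga(S_g)\to\Ga(S_gT)$.
\end{defin}

By (a) and Lemma \ref{central} we have exact sequences
\begin{equation}\label{les}
M(q)_g\xrightarrow{U}M(q)_{g+1}\xrightarrow{\rho}N(q)_g
\xrightarrow{\partial}M(q-1)_g\xrightarrow{U}M(q-1)_{g+1}.
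\end{equation}
Left multiplication by $v\in G^{2k}$ commutes strictly with $\iota$. Therefore
it induces homomorphisms
\[
N(q)_g\to N(q)_{g+k},\qquad x\mapsto v\cdot x,
\]
which commute with $\rho$ and $\partial$ and satisfy
$v\cdot(v'\cdot x)=(v,v')\cdot x$. We write again $Ux:=e\cdot x$.

\subsection{Nilpotence}

\begin{prop}\label{nilpotence}
If $d$ satisfies \eqref{star}, then $v\cdot x=0$ for all $v\in G^{2(d+1)}$ and
all $x\in N(q)_g$.
\end{prop}

\begin{proof}
By \eqref{les} we have $\partial Ux=U\partial x=0$. Hence $Ux=\rho y$ for some
$y$, and $U^2x=\rho Uy=0$. So $U^2$ is zero on all the groups $N(q)_g$.

Next, $v\cdot x$ depends only on the $\Ga(T^{d+1})$-orbit of $v$. Indeed, an
element $\ga\in\Ga(T^{d+1})$, extended by the identity, commutes with the images
of $\Ga(S_g)$ and of $\Ga(S_gT)$. So left multiplication by $\ga v$ is left
multiplication by $v$ followed by the action of $\ga$, and the latter is trivial
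on $N(q)_{g+d+1}$ by (c).

Finally, apply \eqref{star} to the first $d$ handles of $T^{d+1}$, and then to
the last $d$. This shows that the orbit of $v$ contains a vector $(e,e,v')$.
Hence $v\cdot x=U^2(v'\cdot x)=0$.
\end{proof}

\subsection{Generation}

\begin{prop}\label{generation}
Let $q\geq1$ and $g\geq2q+1$. Assume that $N(q-p)_{g-p-1}=0$ for
$1\leq p\leq q$. Then
\[
N(q)_g=\sum_{v\in G^2}v\cdot N(q)_{g-1}.
\]
\end{prop}

\begin{proof}
For a block $S$, let $C_\bullet(S)$ be the augmented simplicial chain complex of
$\TCh(S)$, tensored with $\ZZ\langle V(S)\rangle$, with the diagonal action of
$\Ga(S)$. The inclusion $S_g\subset S_gT$ and the map $\iota$ define a complex
of pairs
\[
\bC_p:=\big(C_p(S_g)\to C_p(S_gT)\big),\qquad p\geq-1,
\]
and $H_q(\bC_{-1})=N(q)_g$.

Let $0\leq p\leq q$, and write $S_g=T^{p+1}S'$ with $S'=S_{g-p-1}$. For each
$v\in G^{2(p+1)}$, the formula $w\mapsto\sigma_p\otimes(v,w)$ embeds the
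$\Ga(S')$-module $\ZZ\langle V(S')\rangle$ in $C_p(S_g)$. By Theorem
\ref{HV}(2), the module $C_p(S_g)$ is induced from the direct sum of these
$\Ga(S')$-submodules. The same holds for $S_gT=T^{p+1}(S'T)$, with the same
formula, and the two embeddings are compatible with $\iota$. Shapiro's lemma
\cite[III.6.2]{brown} and the five lemma now give, for all $j$,
\begin{equation}\label{shapiro}
\bigoplus_{v\in G^{2(p+1)}}N(j)_{g-p-1}\xrightarrow{\ \cong\ }H_j(\bC_p).
\end{equation}
For $p=0$, the augmentation sends $\sigma_0\otimes(v,w)$ to $(v,w)$, so on the
summand indexed by $v$ it induces left multiplication by $v$. Thus we have to
show that $H_q(\bC_0)\to H_q(\bC_{-1})$ is surjective.

Set $\bK_{-1}:=\bC_{-1}$ and $\bK_p:=\ker(\bC_p\to\bC_{p-1})$ for $p\geq 0$.
Since $g\geq2q+1$, both $\TCh(S_g)$ and $\TCh(S_gT)$ are $(q-1)$-connected by
Theorem \ref{HV}(1). Hence the sequences $0\to\bK_p\to\bC_p\to\bK_{p-1}\to0$ are
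exact for $0\leq p\leq q$. By (b), so are the sequences
\[
H_{q-p}(\bC_p)\to H_{q-p}(\bK_{p-1})\to H_{q-p-1}(\bK_p).
\]
For $1\leq p\leq q$ the first term is zero, by \eqref{shapiro} and the
hypothesis. We obtain injections
\[
H_{q-1}(\bK_0)\hookrightarrow H_{q-2}(\bK_1)\hookrightarrow\dots
\hookrightarrow H_{-1}(\bK_q)=0 .
\]
The sequence for $p=0$ then gives the required surjectivity.
\end{proof}

\section{The main theorem}

\begin{proof}[Proof of Theorem \ref{technical}]
The first assertion is Lemma \ref{pigeonhole}. Let $d$ satisfy \eqref{star}. We
claim that
\begin{equation}\label{vanishing}
N(q)_g=0\qquad\text{for } g\geq(d+2)q+d .
\end{equation}
This suffices: by \eqref{les}, the map $U\colon M(q)_g\to M(q)_{g+1}$ is
surjective if $N(q)_g=0$, and injective if $N(q+1)_g=0$.

We argue by induction on $q$. The group $M(0)_{g+1}$ is free on the orbits in
$V(S_{g+1})$. For $g\geq d$, condition \eqref{star} applied to the first $d$
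handles shows that each orbit lies in the image of $U$. Hence
$N(0)_g=M(0)_{g+1}/UM(0)_g=0$.

Let now $q\geq1$ and $h\geq(d+2)q$. Then $h\geq2q+1$, and
\[
h-p-1\geq(d+2)(q-p)+d\qquad\text{for }1\leq p\leq q .
\]
By the inductive hypothesis, Proposition \ref{generation} applies in genus $h$.
If $g\geq(d+2)q+d$, we can use it for $h=g,g-1,\dots,g-d$, and we get
\[
N(q)_g=\sum_{v\in G^{2(d+1)}}v\cdot N(q)_{g-d-1}.
\]
The right hand side is zero by Proposition \ref{nilpotence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V^*_g\subset G^{2g+n}$ be the set of vectors whose entries generate $G$ and
have all $c_i\neq1$. It is invariant under $\Ga^n_{g,1}$, and $w\in V_g^*$ if
and only if $(e,w)\in V^*_{g+1}$. Hence $U$ is the direct sum of a map
\begin{equation}\label{summand}
H_q\big(\Ga^n_{g,1},\ZZ\langle V^*_g\rangle\big)\to
H_q\big(\Ga^n_{g+1,1},\ZZ\langle V^*_{g+1}\rangle\big)
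\end{equation}
and of the analogous map for the complements. By Theorem \ref{technical} with
$d=|G|$, the map \eqref{summand} is an isomorphism in the stated range.

Suppose first that the branch points are numbered, and that one of the $|G|$
sheets over the tangent vector is singled out. By Riemann's existence theorem
the moduli space is then $(\mathcal T^n_{g,1}\times V_g^*)/\Ga^n_{g,1}$. The
Teichm\"uller space $\mathcal T^n_{g,1}$ is contractible. The action on it is
properly discontinuous, and it is free, since an automorphism of a curve of
positive genus which fixes a nonzero tangent vector is the identity. So the
groups in \eqref{summand} are the integral homology groups of the moduli spaces.

Forgetting the sheet, or the numbering, divides this space by a finite group: by
$G$ acting through conjugation, or by the symmetric group acting through
homeomorphisms supported in $D$. These actions commute with \eqref{summand}, and
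the rational homology of the quotient is the space of coinvariants. So the
theorem holds with each of these conventions.
\end{proof}

\begin{rem}
The same argument applies if one prescribes the orders, or the conjugacy
classes, of the local monodromies at the branch points and at $z$. It also
applies if actions are taken up to $\Aut(G)$.
\end{rem}

\begin{rem}\label{ranges}
Let $R=\bigoplus_g\ZZ\langle G^{2g}/\Ga^0_{g,1}\rangle$ be the ring of connected
components. Let $A$ be the largest degree in which the kernel or the cokernel of
$U\colon R\to R$ is nonzero, and set $\tilde A:=\max\{A,1\}$. The range in
\cite[Theorems 4.1 and 5.3]{CLP25} is
\[
g\geq(8\tilde A+1)q+\tilde A+5A+A_n+2,
\]
where $A_n\geq0$ is defined like $A$, with $\bigoplus_gM(0)_g$ in place of $R$.

Condition \eqref{star} says precisely that $R/UR$ vanishes in degree $d$. So it
holds for $d=A+1$, and Theorem \ref{technical} gives an isomorphism for
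\[
g\geq(A+3)q+2A+4 .
\]
This bound is at most the previous one unless $A=q=0$. In that case $G$ is
trivial, because $e$ is a fixed point of $\Ga^0_{1,1}$. Then
$U\colon M(0)_g\to M(0)_{g+1}$ is the identity of $\ZZ$ for every $g$.
\end{rem}

\end{document}
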